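\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Pol}{{\mathcal P}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\norm}[1]{\left\| #1 \right\|}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Composition and inversion of bi-Lipschitz maps in Triebel-Lizorkin
spaces: a pointwise proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Prats: for non-integer smoothness, the
Triebel-Lizorkin regularity of a bi-Lipschitz map passes to its inverse and to
its compositions with Lipschitz functions of the same class. Both statements
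follow from one pointwise inequality for Taylor remainders, obtained by
rescaling. The argument applies to every bounded open set with the measure
density property, and in particular to bounded uniform domains.
\end{abstract}

\section{Introduction}

Consider a bi-Lipschitz bijection $f:\Omega_1\to\Omega_2$ between bounded open
subsets of $\R^d$, and suppose that its components lie in
$F^s_{p,q}(\Omega_1)$, the space of restrictions to $\Omega_1$ of functions in
$F^s_{p,q}(\R^d)$, with the quotient norm. Prats showed in
\cite[Theorem 1.1]{Prats} that, for Lipschitz domains and $s\notin\N$, the map
$f^{-1}$ has the same regularity, and so does $g\circ f$ for every $g$ in
$\mathbf F^s_{p,q}(\Omega_2):=F^s_{p,q}(\Omega_2)\cap C^{0,1}(\Omega_2)$. The
purpose of this note is to give a simpler proof.

We need only one property of the domains. An open set $\Omega$ is
\emph{regular} if there is $\theta>0$ such that
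\begin{equation}\label{eqRegular}
|\Omega\cap B(x,t)|\geq\theta t^d\qquad\text{for all }x\in\Omega,\ 0<t\leq1.
\end{equation}
Bounded Lipschitz domains and bounded uniform domains are regular, because in
them $\Omega\cap B(x,t)$ contains a ball of radius comparable to $t$. Thus the
following statement contains the theorem of Prats, as well as its version for
bounded uniform domains, conjectured in the same paper.

\begin{theorem}\label{theoMain}
Let $d\in\N$, $0<s<\infty$ with $s\notin\N$, $1\leq p<\infty$ and
$1\leq q\leq\infty$. Let $\Omega_1,\Omega_2\subset\R^d$ be bounded regular open
sets, and let $f:\Omega_1\to\Omega_2$ be a bi-Lipschitz bijection in
$F^s_{p,q}(\Omega_1)$. Then $f^{-1}\in F^s_{p,q}(\Omega_2)$, and
$g\circ f\in F^s_{p,q}(\Omega_1)$ for every $g\in\mathbf F^s_{p,q}(\Omega_2)$.
Moreover,
\begin{align}
\|f^{-1}\|_{F^s_{p,q}(\Omega_2)}&\lesssim 1+\norm{f}_{F^s_{p,q}(\Omega_1)},
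\label{eqInverse}\\
\norm{g\circ f}_{F^s_{p,q}(\Omega_1)}&\lesssim\norm{g}_{F^s_{p,q}(\Omega_2)}
+\Lip(g)\big(1+\norm{f}_{F^s_{p,q}(\Omega_1)}\big),\label{eqComposition}
\end{align}
with constants depending on $d,s,p,q$, the two sets and the bi-Lipschitz
constant of $f$.
\end{theorem}

We will measure smoothness by the distance to polynomials, which are easy to
compose and to invert. Let $k$ be the integer with $k<s<k+1$, and let $\Pol_k$
be the space of polynomials of degree at most $k$. For measurable functions
$w,u$ on $\Omega$ and $x\in\Omega$, put
$$
[w]_{x,\Omega}:=\norm{t^{-s-d}\int_{\Omega\cap B(x,t)}|w(y)|\,dy}
_{L^q\left((0,\infty),\frac{dt}t\right)},
\qquad N_\Omega u(x):=\inf_{P\in\Pol_k}[u-P]_{x,\Omega}.
$$

\begin{theorem}\label{theoTaylor}
Let $s,p,q$ be as above, let $\Omega$ be a bounded regular open set and let
$u\in L^1(\Omega)$. Then $u\in F^s_{p,q}(\Omega)$ if and only if
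$N_\Omega u\leq A$ almost everywhere for some $A\in L^p(\Omega)$, and
$$
\norm{u}_{F^s_{p,q}(\Omega)}\approx\norm{u}_{L^1(\Omega)}
+\inf_A\norm{A}_{L^p(\Omega)}.
$$
\end{theorem}

The main step is Proposition \ref{propoPointwise}, which says that for
Lipschitz $h$ and almost every $x$,
$$
N_{\Omega_2}(h\circ f^{-1})(f(x))\lesssim 1+N_{\Omega_1}f(x)+N_{\Omega_1}h(x).
$$
The reason is that zooming in at $x$ leaves Lipschitz constants unchanged and,
when $s>1$, makes the last two terms small. After zooming, the Taylor
polynomials of $f$ and $h$ range over a compact set, and the inequality becomes
a statement about polynomials. Theorem \ref{theoMain} follows by integration.
Theorem \ref{theoTaylor} is proved in Section \ref{secExtension} from two
classical facts on $\R^d$, the atomic decomposition and the Fefferman-Stein
inequality, which are stated in Section \ref{secAtoms}.

The proof in \cite{Prats} expands the derivatives of $g\circ f$ by the formula
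of Fa\`a di Bruno. It estimates the differences of the resulting products by
H\"older and interpolation inequalities, with the help of an extension operator
bounded on both $L^\infty$ and $F^s_{p,q}$, and it treats the inverse by a
further induction. It also rests on a description of $F^s_{p,q}(\Omega)$ by
first-order differences, obtained from the Jones extension operator and chains
of Whitney cubes. None of these steps is used here, and we do not reprove that
description. For related results, see \cite{APS} for the application to
quasiconformal maps, \cite{CHK,MRS} for integer smoothness, and \cite{IKT} for
$H^s$ with $s>d/2+1$.

Several ingredients below are borrowed. Taylor remainders in the mean go back to
Calder\'on and Zygmund \cite{CZ}, and for $q=\infty$ the function $N_\Omega u$
is essentially Calder\'on's maximal function, see \cite{DS}. Theorem
\ref{theoTaylor} is a variant of the characterization by local polynomial
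approximation due to Dorronsoro \cite{Dor}, Seeger \cite{Seeger} and Triebel,
which Shvartsman \cite[Theorem 1.3]{Shv} established on regular sets for $p>1$;
see also \cite{HW} for Lipschitz domains. Our proof of it uses standard devices:
the maximal estimates for coefficients of \cite{FJ}, and telescoping sums of
local polynomial approximants as in \cite{DP,HN}. Choosing a scale that depends
on the point is an idea of Hedberg \cite{Hed}. Maz'ya and Shaposhnikova
\cite{MS} used pointwise inequalities of that kind for composition with a smooth
outer function, and theirs is the closest precedent we know for Proposition
\ref{propoPointwise}.

\subsection{Notation}

We write $a\lesssim b$ if $a\leq Cb$ with $C$ depending only on $d,s,p,q$, the
open sets and the constant $L$ below, and $a\approx b$ if
$a\lesssim b\lesssim a$. Functions are real-valued; the definitions and the
estimates extend to vector-valued functions component by component. The
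Lipschitz constant of $g$ is $\Lip(g)$. A map $f$ is $L$-bi-Lipschitz, with
$L\geq1$, if $L^{-1}|x-y|\leq|f(x)-f(y)|\leq L|x-y|$.

For $j\geq0$, $\D_j$ is the family of dyadic cubes of side $2^{-j}$, and $cQ$ is
the concentric dilate of $Q$ by the factor $c$. For a sequence of functions on
$\R^d$ we write
$\norm{(w_j)}_{L^p(\ell^q)}:=\big\|\,\|(w_j(\cdot))_j\|_{\ell^q}\big\|_{L^p}$.

\section{Composition and inversion}\label{secComposition}

The quantity $[w]_{x,\Omega}$ is subadditive and increases with $|w|$.
Restricting its definition to radii in $(t,2t)$, we see that
\begin{equation}\label{eqOneScale}
\int_{\Omega\cap B(x,t)}|w|\lesssim t^{s+d}\,[w]_{x,\Omega}
\qquad\text{for all }t>0.
\end{equation}
If $f:\Omega_1\to\Omega_2$ is an $L$-bi-Lipschitz bijection, then
$\int_{\Omega_2\cap B(f(x),t)}|w|\leq L^d\int_{\Omega_1\cap B(x,Lt)}|w\circ f|$,
so
\begin{equation}\label{eqChange}
[w]_{f(x),\Omega_2}\leq L^{s+2d}\,[w\circ f]_{x,\Omega_1}.
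\end{equation}
We also need a weak form of the Remez-type inequality of Brudnyi and Ganzburg
\cite{BG}.

\begin{lemma}\label{lemRemez}
Let $E\subset B(z,t)$ be measurable with $|E|\geq\theta t^d$, and let
$P\in\Pol_k$. Then
$$
|\nabla^nP(y)|\leq C_{d,k,\theta}\,t^{-n-d}\int_E|P|
\qquad\text{for }n\geq0\text{ and }|y-z|\leq3\sqrt d\,t.
$$
\end{lemma}

\begin{proof}
By scaling, let $B(z,t)=B(0,1)$. It suffices to bound the coefficients of $P$ by
$C\int_E|P|$. If this failed, compactness would give polynomials
$P_i\to P\neq0$ in $\Pol_k$ and sets $E_i\subset B(0,1)$ with
$|E_i|\geq\theta$ and $\int_{E_i}|P_i|\to0$. Then $\int_{E_i}|P|\to0$. But
$|\{|P|<\delta\}\cap B(0,1)|<\theta/2$ for some $\delta>0$, so
$\int_{E_i}|P|\geq\delta\theta/2$.
\end{proof}

\subsection{The pointwise inequality}

\begin{proposition}\label{propoPointwise}
Let $\Omega_1$ satisfy \eqref{eqRegular}, let $f:\Omega_1\to\Omega_2$ be an
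$L$-bi-Lipschitz bijection and let $h:\Omega_1\to\R$ satisfy $\Lip(h)\leq L$. At
every point $x$ where $f$ is differentiable,
$$
N_{\Omega_2}(h\circ f^{-1})(f(x))
\leq C_{d,s,q,\theta,L}\big(1+N_{\Omega_1}f(x)+N_{\Omega_1}h(x)\big).
$$
\end{proposition}

\begin{proof}
In this proof the constants depend only on $d,s,q,\theta,L$, and $[w]$ stands
for $[w]_{x,\Omega_1}$. Take $P\in(\Pol_k)^d$ and $H\in\Pol_k$ with
$$a:=1+[f-P]+[h-H]<\infty.$$
By \eqref{eqChange} with $w=h\circ f^{-1}-R$, it is enough to find $R\in\Pol_k$
such that $[h-R\circ f]\lesssim a$. If $k=0$, the constant $R=H$ does it. Let
$k\geq1$, so that $s>1$.

\emph{Rescaling.} After translations, $x=0$, $f(0)=0$ and $h(0)=0$. Set
$\rho:=a^{-1/(s-1)}\leq1$ and $w_\rho(y):=w(\rho y)/\rho$. This operation
preserves $\Pol_k$ and the Lipschitz and bi-Lipschitz constants. It satisfies
$(R\circ f)_\rho=R_\rho\circ f_\rho$ and
$$[w_\rho]_{0,\rho^{-1}\Omega_1}=\rho^{s-1}[w]=[w]/a.$$
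Since $\rho\leq1$, the set $\rho^{-1}\Omega_1$ satisfies \eqref{eqRegular} with
the same $\theta$. We may therefore assume that $[f-P]+[h-H]\leq1$, and look for
$R$ with $[h-R\circ f]\lesssim1$.

\emph{The polynomial $R$.} On $E:=\Omega_1\cap B(0,1)$ we have $|f|,|h|\leq L$,
so \eqref{eqOneScale} gives $\int_E(|P|+|H|)\lesssim1$. By Lemma \ref{lemRemez},
the coefficients of $P$ and $H$ are $\lesssim1$. Again by \eqref{eqOneScale},
$\int_{B(0,t)}|f-P|=o(t^{d+1})$ as $t\to0$. As $f$ is differentiable at $0$,
this forces $P(0)=0$ and $DP(0)=Df(0)$. In particular $|DP(0)y|\geq|y|/L$ for
all $y$.

Thus $P$ has a smooth local inverse fixing $0$. Let $R$ be the Taylor polynomial
of order $k$ of $H\circ P^{-1}$ at $0$. The coefficients of $R$ depend
continuously on those of $P$ and $H$, and the conditions just found confine the
pair $(P,H)$ to a fixed compact set on which $DP(0)$ is invertible. Hence the
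coefficients of $R$ are $\lesssim1$. The polynomial $H-R\circ P$ then has bounded
degree and bounded coefficients, and by the choice of $R$ it has no terms of
degree $\leq k$. Therefore
$$|H(y)-R(P(y))|\lesssim|y|^{k+1}\qquad\text{for }|y|\leq1.$$

\emph{The remainder.} Let $y\in\Omega_1$. If $|y|\leq1$, then $f(y)$ and $P(y)$
lie in a fixed ball, on which $R$ has Lipschitz constant $\lesssim1$, and we
write
$$h-R\circ f=(h-H)+(R\circ P-R\circ f)+(H-R\circ P).$$
If $|y|>1$, then $|h(y)|+|R(f(y))|\lesssim|y|^k$, because
$|h(y)|,|f(y)|\leq L|y|$. In both cases
$$
|h(y)-R(f(y))|\lesssim|h(y)-H(y)|+|f(y)-P(y)|+\min\{|y|^k,|y|^{k+1}\}.
$$
Since $k<s<k+1$, we conclude that
\[
[h-R\circ f]\lesssim[h-H]+[f-P]
+\norm{\min\{t^{k-s},t^{k+1-s}\}}_{L^q\left((0,\infty),\frac{dt}t\right)}
\lesssim1.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{theoMain}}

Let $f$ be $L$-bi-Lipschitz, and let $h\in F^s_{p,q}(\Omega_1)$ with
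$\Lip(h)\leq L$. Theorem \ref{theoTaylor} provides $A\in L^p(\Omega_1)$ with
$N_{\Omega_1}f+N_{\Omega_1}h\leq A$ almost everywhere and
$\norm{A}_{L^p}\lesssim\norm{f}_{F^s_{p,q}(\Omega_1)}
+\norm{h}_{F^s_{p,q}(\Omega_1)}$. The map $f$ is differentiable almost
everywhere and preserves null sets, so Proposition \ref{propoPointwise} gives
$$
N_{\Omega_2}(h\circ f^{-1})\lesssim1+A\circ f^{-1}
\qquad\text{almost everywhere in }\Omega_2.
$$
Composition with $f^{-1}$ is bounded on $L^p$ and on $L^1$, and $\Omega_2$ is
bounded. By Theorem \ref{theoTaylor} again,
$h\circ f^{-1}\in F^s_{p,q}(\Omega_2)$ and
\begin{equation}\label{eqBoth}
\|h\circ f^{-1}\|_{F^s_{p,q}(\Omega_2)}
\lesssim1+\norm{f}_{F^s_{p,q}(\Omega_1)}+\norm{h}_{F^s_{p,q}(\Omega_1)}.
\end{equation}

The coordinate functions on $\Omega_1$ are restrictions of functions in
$C^\infty_c(\R^d)$. Taking them as $h$, we obtain
$f^{-1}\in F^s_{p,q}(\Omega_2)$ and \eqref{eqInverse}. Consequently
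\eqref{eqBoth} also applies with $f^{-1}$ in place of $f$ and the two sets
interchanged. We use it with $h=g/c$, where $c>\Lip(g)$. This shows that
$g\circ f\in F^s_{p,q}(\Omega_1)$ and
$$
\norm{g\circ f}_{F^s_{p,q}(\Omega_1)}
\lesssim c\big(1+\|f^{-1}\|_{F^s_{p,q}(\Omega_2)}\big)
+\norm{g}_{F^s_{p,q}(\Omega_2)}.
$$
Inserting \eqref{eqInverse} and letting $c\to\Lip(g)$ yields
\eqref{eqComposition}.\qed

\section{Atoms and maximal functions}\label{secAtoms}

Here are the two results on $\R^d$ that we take from the literature. The first
is the smooth atomic decomposition. No vanishing moments appear in it because
$s>0$ and $p,q\geq1$.

\begin{theorem}[{\cite{FJ}, see also \cite[Theorem 1.19]{Tri}}]\label{theoAtoms}
A distribution $U$ belongs to $F^s_{p,q}(\R^d)$ if and only if
$U=\sum_{j\geq0}\sum_{Q\in\D_j}a_Q$, where $a_Q\in C^{k+1}(\R^d)$,
\begin{equation}\label{eqAtom}
\supp a_Q\subset3Q,\qquad|\nabla^na_Q|\leq\lambda_Q\,2^{j(n-s)}
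\quad\text{for }Q\in\D_j,\ 0\leq n\leq k+1,
\end{equation}
and the functions $\lambda_j:=\sum_{Q\in\D_j}\lambda_Q\chi_Q$ satisfy
$\norm{(\lambda_j)}_{L^p(\ell^q)}<\infty$. The infimum of this quantity over all
such representations is comparable to $\norm{U}_{F^s_{p,q}(\R^d)}$.
\end{theorem}

Since $\|\sum_{Q\in\D_j}|a_Q|\|_{L^p}\lesssim2^{-js}\norm{\lambda_j}_{L^p}$, the
series converges in $L^p$, and $\norm{U}_{L^p}\lesssim\norm{U}_{F^s_{p,q}}$.

Fix $\kappa:=(k+s)/2\in(k,s)$ and $r:=d/(d+\kappa)\in(0,1)$. Let $M$ be the
non-centered Hardy-Littlewood maximal operator over cubes, and let
$M_rw:=(M|w|^r)^{1/r}$. As $1<p/r<\infty$ and $1<q/r\leq\infty$, the
Fefferman-Stein inequality \cite{FS} gives
\begin{equation}\label{eqFS}
\norm{(M_rw_j)}_{L^p(\ell^q)}\lesssim\norm{(w_j)}_{L^p(\ell^q)}.
\end{equation}

\section{Restriction and extension}\label{secExtension}

The two subsections below prove the two halves of Theorem \ref{theoTaylor}. In
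the first we add up the Taylor polynomials of the atoms, and in the second we
build atoms out of polynomials.

\subsection{From atoms to polynomials}

Let $u=U|_\Omega$ with $U\in F^s_{p,q}(\R^d)$. Decompose $U$ as in Theorem
\ref{theoAtoms}, with
$\norm{(\lambda_j)}_{L^p(\ell^q)}\lesssim\norm{U}_{F^s_{p,q}}$, and put
$$
U_j:=\sum_{Q\in\D_j}a_Q,\qquad b_j:=M_r\lambda_j,\qquad
A(x):=\norm{(b_j(x))_j}_{\ell^q}.
$$
By \eqref{eqFS}, $\norm{A}_{L^p}\lesssim\norm{U}_{F^s_{p,q}}$. We also have
$\norm{u}_{L^1(\Omega)}\lesssim\norm{U}_{L^p}\lesssim\norm{U}_{F^s_{p,q}}$, so it
remains to show that $N_\Omega u(x)\lesssim A(x)$ at each $x\in\Omega$ with
$A(x)<\infty$.

For $\tau\geq1$, the cubes $Q\in\D_j$ such that $3Q$ meets $B(x,\tau2^{-j})$ lie
in a cube centered at $x$ of side $C\tau2^{-j}$. Summing over them,
\begin{equation}\label{eqSumCubes}
\sum\lambda_Q\leq\Big(\sum\lambda_Q^r\Big)^{1/r}
\lesssim\tau^{d/r}b_j(x)=\tau^{d+\kappa}b_j(x).
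\end{equation}
With $\tau=1$, this and \eqref{eqAtom} give
\begin{equation}\label{eqDerivatives}
|\nabla^nU_j|\lesssim2^{j(n-s)}b_j(x)
\qquad\text{on }B(x,2^{-j}),\quad0\leq n\leq k+1.
\end{equation}
Let $T_j$ be the Taylor polynomial of order $k$ of $U_j$ at $x$. We claim that
for every $t>0$, with $\tau:=2^jt$,
\begin{equation}\label{eqLayer}
t^{-s-d}\int_{B(x,t)}|U_j-T_j|\lesssim\phi(\tau)\,b_j(x),
\qquad\text{where }\phi(\tau):=\min\{\tau^{k+1-s},\tau^{\kappa-s}\}.
\end{equation}
For $\tau\leq1$, this is Taylor's formula together with \eqref{eqDerivatives}
for $n=k+1$. For $\tau>1$, we estimate the two terms separately. By
\eqref{eqAtom} and \eqref{eqSumCubes},
$\int_{B(x,t)}|U_j|\lesssim2^{-j(s+d)}\tau^{d+\kappa}b_j(x)$. By
\eqref{eqDerivatives}, $|T_j|\lesssim2^{-js}\tau^kb_j(x)$ on $B(x,t)$. As
$k<\kappa$, the claim follows.

Because $k<s$, estimate \eqref{eqDerivatives} also shows that $P:=\sum_jT_j$
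converges in $\Pol_k$. Summing \eqref{eqLayer} in $j$ we get
$$
t^{-s-d}\int_{B(x,t)}|U-P|\lesssim\sum_{j\geq0}\phi(2^{j-i})\,b_j(x)
\qquad\text{for }2^{-i}\leq t<2^{1-i},\ i\in\Z.
$$
The sequence $(\phi(2^m))_{m\in\Z}$ is summable, since $\kappa<s<k+1$. Young's
inequality for sequences now gives $[u-P]_{x,\Omega}\lesssim A(x)$.

\subsection{From polynomials to atoms}

Let $u\in L^1(\Omega)$ with $N_\Omega u\leq A$ almost everywhere and
$A\in L^p(\Omega)$. Write $\D_j'$ for the family of cubes $Q\in\D_j$ such that
$3Q$ meets $\Omega$. For $Q\in\D_j'$ let $E_Q:=\Omega\cap5Q$. This set contains
$\Omega\cap B(z,2^{-j})$ for every $z\in3Q\cap\Omega$, so $|E_Q|\geq\theta|Q|$.
Choose $P_Q\in\Pol_k$ minimizing $\int_{E_Q}|u-P_Q|$, and put
$$
\mu_Q:=2^{j(s+d)}\int_{E_Q}|u-P_Q|,\qquad
e_j:=\sum_{Q\in\D_j'}\mu_Q\chi_{E_Q}.
$$
A point $x\in\Omega$ belongs to boundedly many sets $E_Q$ of generation $j$, all
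of them contained in $B(x,6\sqrt d\,2^{-j})$. By minimality, every $P\in\Pol_k$
satisfies
$$
e_j(x)\lesssim t^{-s-d}\int_{\Omega\cap B(x,t)}|u-P|
\qquad\text{whenever }6\sqrt d<2^jt<12\sqrt d.
$$
These ranges of $t$ are disjoint for different $j$, and therefore
\begin{equation}\label{eqErrors}
\norm{(e_j(x))_j}_{\ell^q}\lesssim N_\Omega u(x)\leq A(x)
\qquad\text{for almost every }x\in\Omega.
\end{equation}
The functions $e_j$ vanish outside $\Omega$. Since $e_j\geq\mu_Q$ on $E_Q$ and
$|E_Q|\geq\theta|Q|$, we also have
\begin{equation}\label{eqMu}
\mu_Q\lesssim M_re_j\qquad\text{on }5Q.
\end{equation}

For each $j$ take a smooth partition of unity $\{\psi_Q\}_{Q\in\D_j}$ on $\R^d$
with $\psi_Q\geq0$, $\supp\psi_Q\subset3Q$ and $|\nabla^n\psi_Q|\lesssim2^{jn}$
for $n\leq k+1$. The functions $u_j:=\sum_{Q\in\D_j'}\psi_QP_Q$ converge to $u$
in $L^1(\Omega)$, because
$$
\int_\Omega|u-u_j|\leq2^{-js}\sum_{Q\in\D_j'}\mu_Q|Q|
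\lesssim2^{-js}\int_\Omega e_j\lesssim2^{-js}\int_\Omega A.
$$
For $Q\in\D_j'$ and $S\in\D_{j-1}'$, write $S\sim Q$ if
$3Q\cap3S\cap\Omega\neq\emptyset$. Define, on all of $\R^d$,
$$
a_Q:=\psi_QP_Q\quad\text{for }Q\in\D_0',\qquad
a_Q:=\psi_Q\sum_{S\sim Q}\psi_S(P_Q-P_S)\quad\text{for }Q\in\D_j',\ j\geq1,
$$
and set $a_Q:=0$, $\lambda_Q:=0$ for the remaining cubes. On $\Omega$, the sum
$\sum_{Q\in\D_j}a_Q$ equals $u_0$ for $j=0$ and $u_j-u_{j-1}$ for $j\geq1$. Hence
$\sum_j\sum_{Q\in\D_j}a_Q=u$ on $\Omega$, and we only have to check that Theorem
\ref{theoAtoms} applies to this series.

Let $j\geq1$, $S\sim Q$ and $z\in3Q\cap3S\cap\Omega$. Lemma \ref{lemRemez},
applied with the set $\Omega\cap B(z,2^{-j})\subset E_Q\cap E_S$, gives
$$
|\nabla^n(P_Q-P_S)|\lesssim2^{j(n+d)}\int_{E_Q\cap E_S}|P_Q-P_S|
\lesssim2^{j(n-s)}(\mu_Q+\mu_S)\qquad\text{on }3Q.
$$
There are boundedly many $S\sim Q$, so by the Leibniz rule \eqref{eqAtom} holds
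with $\lambda_Q:=C(\mu_Q+\sum_{S\sim Q}\mu_S)$. Since $Q\subset5S$ for each such
$S$, estimate \eqref{eqMu} yields
$$\lambda_j\lesssim M_re_j+M_re_{j-1}\qquad\text{for }j\geq1.$$
For $Q\in\D_0'$, Lemma \ref{lemRemez} and the bound
$\int_{E_Q}|P_Q|\leq2\int_{E_Q}|u|$ give \eqref{eqAtom} with
$\lambda_Q:=C\int_{E_Q}|u|$, so that
$\norm{\lambda_0}_{L^p}\lesssim\norm{u}_{L^1(\Omega)}$. By \eqref{eqFS} and
\eqref{eqErrors},
$$
\norm{(\lambda_j)}_{L^p(\ell^q)}
\lesssim\norm{u}_{L^1(\Omega)}+\norm{A}_{L^p(\Omega)}.
$$
Thus the series defines an extension of $u$ in $F^s_{p,q}(\R^d)$ with the
required norm bound. This proves Theorem \ref{theoTaylor}.\qed

\end{document}
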